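\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{latexsym,amsmath,amsfonts,amssymb}
\usepackage{times}

\let\phi\varphi
\def\Z{{\mathbb Z}}
\def\cc{\mathrel{\xrightarrow{cc}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newenvironment{proof}{\par\medskip\noindent{\bf Proof: }}
  {\unskip\hfill$\Box$\par\medskip}
\newenvironment{proofof}[1]{\par\medskip\noindent{\bf Proof of #1: }}
  {\unskip\hfill$\Box$\par\medskip}

\title{Cycle-continuous mappings -- a short proof of universality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A mapping from the edges of one graph to the edges of another is
\emph{cycle-continuous} if it pulls cycles back to cycles. Šámal proved that the
order defined by these mappings contains an infinite antichain, and indeed every
countable poset. We give a short self-contained proof of both results, with cubic
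bridgeless graphs. We arrange copies of one flower snark in a ring and show that
one ring maps to another exactly when the length of the second divides the length
of the first.
\end{abstract}

\section{Introduction}

Several well-known problems on flows and cycle covers ask for a family of cycles
that covers the edges of a graph in a prescribed way. Jaeger~\cite{Jaeger} and
DeVos, Nešetřil, and Raspaud~\cite{DNR} studied mappings that carry such families
from one graph to another.

A \emph{cycle} is a set of edges in which every vertex has even degree, and a
\emph{circuit} is a connected 2-regular subgraph, or its edge set. A mapping
$f:E(G)\to E(H)$ is \emph{cycle-continuous}, or $cc$, if $f^{-1}(C)$ is a cycle
of~$G$ whenever $C$ is a cycle of~$H$. We then write $f:G\cc H$, and $G\cc H$
means that such an~$f$ exists. Two graphs are \emph{$cc$-incomparable} if neither
maps to the other.

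Jaeger conjectured that every bridgeless graph has a $cc$ mapping to the Petersen
graph. This was disproved in 2026, see \cite{Putman,GJMMMU}. Motivated by the
conjecture, DeVos et al.\ asked whether infinitely many bridgeless graphs can be
pairwise $cc$-incomparable. Šámal answered the question with the first of the
following theorems, and extended it to the second.

\begin{theorem}[\cite{Samal}]\label{t:antichain}
There are infinitely many pairwise $cc$-incomparable cubic bridgeless graphs.
\end{theorem}

\begin{theorem}[\cite{Samal}]\label{t:poset}
For every finite or countably infinite poset $(P,\preceq)$ there are cubic
bridgeless graphs $G_p$ $(p\in P)$ such that $G_p\cc G_q$ if and only if
$p\preceq q$.
\end{theorem}

The proof in~\cite{Samal} glues Blanuša snarks along trees, and it rests on three
outside results. The first is the theorem of Hubička and Nešetřil~\cite{HN} that
homomorphisms of oriented paths represent every countable poset. The second is a
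lemma of~\cite{DNR} describing the $cc$ mappings between cyclically
4-edge-connected critical snarks of equal size. The third is the enumeration of
snarks on 16 vertices.

The proof below needs none of these, nor any other outside theorem. We put the
snarks around a ring instead of along a tree. Mappings between rings cannot fold,
so they express divisibility, and a few lines lead from divisibility to all
countable posets. To control the mappings we use a count of edges and the fact
that our snark has only one pentagon.

Two ideas are borrowed. The use of critical snarks as rigid pieces, attached along
3-edge-cuts, comes from \cite{DNR} and~\cite{Samal}. The passage through
divisibility is due to Fiala, Hubička, and Long~\cite{FHL}; its order-theoretic
part (Lemma~\ref{l:order}) goes back to Hedrlín~\cite{Hedrlin}. The paper
\cite{FHL} is the closest to ours. It uses rings of gadgets to prove universality
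for homomorphisms of line graphs, and it notes that this is simpler than deriving
that result from Šámal's graphs. Those rings cannot serve for $cc$ mappings: their
gadgets hang on bridges, and any graph maps to a graph with a bridge by sending
all edges to the bridge. What we add is a bridgeless ring that is rigid for $cc$
mappings, and the short proof of its rigidity in Lemma~\ref{l:rigid}.

\section{Basic properties}

All graphs are finite, and those we construct are simple. A \emph{flow} on~$G$ is
a mapping $\phi:E(G)\to\Z_2^2$ whose values at each vertex add up to zero.
Equivalently, each of the two coordinates of~$\phi$ is the indicator function of a
cycle. We call the three nonzero elements of $\Z_2^2$ \emph{colors}. Three colors
add up to zero exactly when they are distinct. Hence a nowhere-zero flow on a
cubic graph is the same as a 3-edge-coloring. Permuting the colors turns a flow
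into a flow.

We use three immediate consequences of the definition.
\begin{itemize}
\item A composition of $cc$ mappings is $cc$.
\item If $f:G\cc H$ and $\phi$ is a flow on~$H$, then $\phi\circ f$ is a flow
  on~$G$.
\item If $f$ maps the edges at each vertex of~$G$ bijectively onto the edges at
  some vertex of~$H$, then $f$ is $cc$.
\end{itemize}

\section{The proof}

\subsection{One critical snark}

Let $J$ be the flower snark of Isaacs~\cite{Isaacs} with 20 vertices and 30 edges.
It consists of a pentagon $Q=x_0x_1\dots x_4$, a circuit $y_0y_1\dots y_9$, and
vertices $w_0,\dots,w_4$, where $w_i$ is adjacent to $x_i$, $y_i$, and~$y_{i+5}$.
Indices of $x$ and~$w$ are taken modulo~5, and those of~$y$ modulo~10. The
following facts are known (see \cite{Isaacs,Fiorini,NS}). We include their
standard proofs.

\begin{lemma}\label{l:flower}
\begin{enumerate}
\item[(a)] $J$ has no nowhere-zero flow.
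\item[(b)] For each edge $e$ there is a flow on~$J$ that vanishes only on~$e$.
  The graph $J-x_0$ is Hamiltonian.
\item[(c)] $Q$ is the only nonempty cycle of~$J$ with at most five edges.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose $J$ is 3-edge-colored. For $i\in\Z$, let $t_i$ be the ordered triple
of colors on $x_ix_{i+1}$, $y_iy_{i+1}$, $y_{i+5}y_{i+6}$. Then $t_{i+5}$ is $t_i$
with the last two entries exchanged. Fix a color and let $k_i$ count its
occurrences in~$t_i$. The color occurs once at each of the three neighbors
of~$w_i$, and exactly one of these occurrences is on an edge to~$w_i$. So
$k_{i-1}+k_i=2$. Since $k_{i+5}=k_i$ and 5 is odd, $k_i=1$ for all~$i$. Thus each
$t_i$ is a permutation of the colors. Consecutive triples differ in every
position, hence by a cyclic shift, so all $t_i$ have the same sign. But $t_0$ and
$t_5$ differ by a transposition.

(b) The following are Hamiltonian circuits of $J-x_0$ and $J-y_0$, respectively:
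\begin{gather*}
x_1\,x_2\,x_3\,x_4\,w_4\,y_4\,y_3\,w_3\,y_8\,y_9\,y_0\,w_0\,y_5\,y_6\,y_7\,w_2\,y_2\,y_1\,w_1,\\
x_0\,x_1\,x_2\,w_2\,y_2\,y_1\,w_1\,y_6\,y_7\,y_8\,y_9\,w_4\,x_4\,x_3\,w_3\,y_3\,y_4\,y_5\,w_0.
\end{gather*}
Adding 1 to all indices is an automorphism of~$J$, so we may assume that $e$ is
incident with $x_0$ or~$y_0$. Delete $e$ and suppress its two ends. The result is
a cubic graph on 18 vertices, and one of the circuits above becomes a Hamiltonian
circuit in it. Alternate two colors along this circuit and use the third color on
the other edges. Undoing the suppression and giving $e$ the value~$0$, we get the
required flow.

(c) Every cycle is a disjoint union of circuits. The vertices $w_i$ are pairwise
at distance at least~3, so a circuit through two of them has length at least~6. A
circuit through exactly one of them, say~$w_i$, joins $y_i$ to~$y_{i+5}$ along the
10-circuit, and has length~7. The remaining circuits are $Q$ and the 10-circuit.
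\end{proof}

\subsection{Rings of snarks}

For an even $n\ge4$ we define the \emph{ring} $R_n$. Take $n$ copies of $J-x_0$,
called \emph{blocks} and indexed by~$\Z_n$, and a circuit $z_0z_1\dots z_{n-1}$.
For each $i\in\Z_n$ add two edges:
\begin{itemize}
\item one from the vertex $x_1$ of block~$i$ to the vertex $w_0$ of block~$i+1$,
  which we call the \emph{successor} of block~$i$;
\item one from the vertex $x_4$ of block~$i$ to~$z_i$.
\end{itemize}
For a finite nonempty set $S$ of even integers greater than~2, let $R_S$ be the
disjoint union of the rings $R_n$, $n\in S$. This is a cubic graph.

A block $u$ has 27 \emph{inner} edges, and three \emph{outer} edges leave it. Let
$E_u$ be the set of these 30 edges. There is a natural bijection
$\iota_u:E(J)\to E_u$, which sends $x_0w_0$, $x_0x_1$, $x_0x_4$ to the outer edges
at $w_0$, $x_1$, $x_4$. We put $Q_u=\iota_u(Q)$. The point of the construction is
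that \emph{the only outer edge of~$u$ that is not in~$Q_u$ is the one coming from
the predecessor of~$u$}.

Contracting each block of~$R_n$ to a vertex gives the prism over an $n$-circuit.
This yields the following two properties.
\begin{enumerate}
\item[(P1)] The graph obtained from $R_S$ by contracting all blocks has a
  3-edge-coloring.
\item[(P2)] Each component of $R_S$ is 2-edge-connected, and it stays so when the
  vertices of one block are deleted.
\end{enumerate}
For (P1), alternate two colors on both $n$-circuits of each prism and use the
third color on the matching between them. For (P2), note that a prism is
2-edge-connected and stays so after deleting a vertex, and that each block is
2-edge-connected because it is Hamiltonian.

\begin{lemma}\label{l:block}
Let $u$ be a block of~$R_S$. The cycles of~$J$ are exactly the sets
$\iota_u^{-1}(C)$, where $C$ is a cycle of~$R_S$. In particular,
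$\iota_u:J\cc R_S$.
\end{lemma}

\begin{proof}
The set $\iota_u^{-1}(C)$ has even degree at every vertex other than~$x_0$, hence
also at~$x_0$. Conversely, let $D$ be a cycle of~$J$. If $D$ avoids~$x_0$, take
$C=\iota_u(D)$. Otherwise $\iota_u(D)$ contains two outer edges, and by (P2) we
can complete it to a cycle~$C$ by a path that avoids~$u$.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{l:rigid}
For every $f:J\cc R_S$ there is a block~$u$ such that $f$ is a bijection of $E(J)$
onto~$E_u$ and $f(Q)=Q_u$.
\end{lemma}

\begin{proof}
First we show that the range of~$f$ contains all inner edges of some block.
Suppose instead that each block~$u$ has an inner edge $\iota_u(e_u)$ outside the
range. Take a flow on~$J$ that vanishes only on~$e_u$, and transfer it to~$E_u$
by~$\iota_u$. The three outer edges get three distinct colors. After permuting the
colors, we may assume that these agree with a fixed coloring given by~(P1). The
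flows on the blocks and this coloring then combine to a flow $\phi$ on~$R_S$ that
has no zero in the range of~$f$. So $\phi\circ f$ is a nowhere-zero flow on~$J$,
contrary to Lemma~\ref{l:flower}(a).

Let $u$ be a block whose 27 inner edges are all in the range. Since $J$ has 30
edges, at most three of them are mapped outside~$E_u$. Thus, if $C$ is a cycle
of~$R_S$ disjoint from~$E_u$, the cycle $f^{-1}(C)$ has at most three edges, and
by Lemma~\ref{l:flower}(c) it is empty. By (P2), every edge outside~$E_u$ lies in
such a cycle~$C$. Hence $f$ maps into~$E_u$.

Put $g=\iota_u^{-1}\circ f$. By Lemma~\ref{l:block}, every cycle of~$J$ has the
form $\iota_u^{-1}(C)$ for a cycle $C$ of~$R_S$, and its preimage under~$g$ is the
cycle $f^{-1}(C)$. So $g:J\cc J$. If $g$ missed an edge~$e$, a flow vanishing only
on~$e$ would pull back to a nowhere-zero flow on~$J$. Therefore $g$ is a
permutation of~$E(J)$. Finally, $g^{-1}(Q)$ is a cycle with five edges, so it
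equals~$Q$.
\end{proof}

\begin{theorem}\label{t:rings}
$R_S\cc R_T$ if and only if every element of~$S$ has a divisor in~$T$.
\end{theorem}

\begin{proof}
If $n$ divides~$m$, wrap $R_m$ around~$R_n$ by reducing the indices of the blocks
and of the vertices~$z_i$ modulo~$n$. This maps the edges at each vertex
bijectively onto the edges at its image, so it is $cc$. Doing this for each
$m\in S$ proves the `if' part.

Conversely, let $f:R_S\cc R_T$ and $m\in S$. For each block~$i$ of~$R_m$, apply
Lemma~\ref{l:rigid} to $f\circ\iota_i$. We obtain a block $h(i)$ of~$R_T$ such
that $f$ maps $E_i$ bijectively onto~$E_{h(i)}$, and $Q_i$ onto~$Q_{h(i)}$. The
edge $e$ from block~$i$ to block~$i+1$ lies in~$Q_i$ and in
$E_{i+1}\setminus Q_{i+1}$. Hence
\[
  f(e)\in Q_{h(i)} \qquad\text{and}\qquad f(e)\in E_{h(i+1)}\setminus Q_{h(i+1)}.
\]
So the blocks $h(i)$ and $h(i+1)$ are distinct, and $f(e)$ joins them. As $f(e)$
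is an outer edge of $h(i+1)$ that is not in $Q_{h(i+1)}$, it comes from the
predecessor of $h(i+1)$. Thus $h(i+1)$ is the successor of~$h(i)$, for every
$i\in\Z_m$. All the blocks $h(i)$ therefore lie in one ring~$R_n$ with $n\in T$,
and $m$ steps forward in this ring lead back to the start. So $n$ divides~$m$.
\end{proof}

\begin{proofof}{Theorem~\ref{t:antichain}}
The rings $R_{2p}$, where $p$ is an odd prime, are cubic and bridgeless. By
Theorem~\ref{t:rings} they are pairwise $cc$-incomparable.
\end{proofof}

\subsection{From divisibility to posets}

It remains to encode a poset by divisibility. The lemma below and its proof are
taken from \cite[Section~2]{FHL}, with an extra factor~2 to make the numbers even.

\begin{lemma}[\cite{FHL}]\label{l:order}
For every countable poset $(P,\preceq)$ there are finite nonempty sets $S(p)$,
$p\in P$, of even integers greater than~2, such that $p\preceq q$ if and only if
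every element of~$S(p)$ has a divisor in~$S(q)$.
\end{lemma}

\begin{proof}
We may assume that the elements of~$P$ are odd primes, and we write $\le$ for
their usual order. With $r$ ranging over~$P$, put
\[
  n(p)=2\prod_{r\le p,\ r\succeq p} r,
  \qquad
  S(p)=\{\,n(r) : r\le p,\ r\preceq p\,\}.
\]
Note that $p$ divides $n(p)$, and that $n(p)\in S(p)$.

Let $p\preceq q$, and consider $n(r)\in S(p)$ with $r\preceq p$. Then
$r\preceq q$. If $r\le q$, then $n(r)$ itself is in~$S(q)$. If $r>q$, then each
odd prime factor $s$ of~$n(q)$ satisfies $s\le q<r$ and $s\succeq q\succeq r$. So
the element $n(q)$ of~$S(q)$ divides~$n(r)$.

Conversely, suppose that $n(p)$ has a divisor $n(r)$ with $r\preceq q$. Then $r$
divides~$n(p)$, which gives $p\preceq r\preceq q$.
\end{proof}

\begin{proofof}{Theorem~\ref{t:poset}}
Put $G_p=R_{S(p)}$, and combine Lemma~\ref{l:order} with Theorem~\ref{t:rings}.
\end{proofof}

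\section{Concluding remarks}

The graphs $R_S$ may be disconnected. Theorem~\ref{t:poset} allows this, but it is
easy to avoid.

\begin{theorem}
The graphs in Theorem~\ref{t:poset} can be chosen connected.
\end{theorem}

\begin{proof}
Order the rings of $R_S$ cyclically. In each ring~$R_n$ replace the edge
$z_{n-1}z_0$ by a \emph{link} from $z_{n-1}$ to the vertex~$z_0$ of the next ring.
Call the result~$R'_S$. All the vertices $z_i$ now lie on one even circuit, so
$R'_S$ is connected, and (P1) and (P2) hold for the same reasons as before. Hence
Lemmas \ref{l:block} and~\ref{l:rigid} and the `only if' part of
Theorem~\ref{t:rings} hold for these graphs, with the same proofs.

For the `if' part, let $f:R_S\cc R_T$ be the wrapping. It sends replaced edges to
replaced edges. Fix a link $\ell$ of~$R'_T$. Define $f':E(R'_S)\to E(R'_T)$ by
sending to~$\ell$ all links, and all edges that $f$ sends to a replaced edge;
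elsewhere put $f'=f$. If $|T|>1$, the two links at any ring form an edge-cut. So a
cycle $C'$ of~$R'_T$ contains all links or none, and exchanging its links for the
replaced edges gives a cycle $C$ of~$R_T$. The sets $(f')^{-1}(C')$ and
$f^{-1}(C)$ have the same degree at every vertex. Thus $f'$ is $cc$.
\end{proof}

Šámal remarks that his results carry over to mappings that pull integer flows back
to integer flows. The graphs $R_S$ show this too. Orient all blocks alike, orient
the two edges added for each~$i$ as they were described, and orient
$z_iz_{i+1}$ towards~$z_{i+1}$. The wrapping preserves this orientation, so it
pulls back integer flows. Conversely, a mapping that pulls back integer flows is
$cc$, because the cycles are exactly the sets on which some integer flow is odd.

Our graphs, like those of~\cite{Samal}, have nontrivial 3-edge-cuts. The argument
therefore does not settle the question raised there, whether the two theorems hold
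for cyclically 4-edge-connected cubic graphs.

\end{document}
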